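\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amssymb,mathtools}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\De}{\mathrm{d}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frp}{\mathfrak p}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CD}{{\sf CD}}
\newcommand{\hp}{{\sf p}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hs}{\cH^{\mathrm{sym}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of convergence to the Brenier map]{Gradients of Schr\"odinger potentials:\\ a short proof of convergence to the Brenier map}
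\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Optimal transport, Schr\"odinger problem, Schr\"odinger potentials, Brenier map, curvature lower bounds}

\begin{document}

\begin{abstract}
Chiarini, Conforti, Greco and Tamanini proved that, on a weighted manifold with a curvature lower bound, the rescaled gradients of the Schr\"odinger potentials converge in $L^2$ to the gradient of a Kantorovich potential as the time horizon vanishes. We give a short proof of this theorem in its full generality. We show directly that every weak limit of the gradients pushes one marginal onto the other through the exponential map. A single chain of inequalities then gives both optimality and strong convergence. No previous result on the convergence of potentials or plans is used, and for the entropic potentials finite Fisher information is no longer required. We also derive the stability estimates of the same authors under fewer assumptions.
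\end{abstract}

\maketitle

\section{Introduction}

The Schr\"odinger problem (SP) asks for the coupling of two probability measures $\mu,\nu$ that is closest, in relative entropy, to the joint law of a diffusion at times $0$ and $T$. Since the work of Mikami \cite{Mikami} and L\'eonard \cite{Leonard} it has been understood as a regularization of quadratic optimal transport, which is recovered as $T\downarrow0$. Its solution is described by two functions, the Schr\"odinger potentials. The main theorem of Chiarini, Conforti, Greco and Tamanini \cite[Theorem 1.1]{CCGT} states that their rescaled gradients recover the optimal transport map, even when the manifold is not compact and the marginals have unbounded densities and supports.

This article gives a simpler proof. It contains:
\begin{itemize}
\item Theorem \ref{thm:gradient}, which is the convergence theorem of \cite{CCGT} in a slightly stronger form;
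\item Theorem \ref{thm:stab}, which is their stability theorem for optimal plans, with two of its hypotheses removed. It is a by-product and plays no role in the proof of Theorem \ref{thm:gradient}.
\end{itemize}

The idea is the following. As in \cite{CCGT}, a gradient estimate shows that the rescaled gradients have $L^2(\mu)$-norm at most $\frac12\cW_2(\mu,\nu)+o(1)$. Let $\zeta$ be a weak limit. By comparing the conditional laws of the Schr\"odinger plan at two starting points, we see that the law at $x$ loses all its mass on compact sets avoiding $\exp_x(-2\zeta(x))$. Hence $\exp(-2\zeta)$ transports $\mu$ to $\nu$, and so $\norm{\zeta}_{L^2(\mu)}\ge\frac12\cW_2(\mu,\nu)$. Thus no norm is lost in the limit: the convergence is strong and the map is optimal.

\subsection*{Outline}
The rest of the introduction fixes the notation and states the two theorems. Section \ref{sec:prelim} lists the classical results we use and proves the gradient estimate. Theorem \ref{thm:gradient} is proved in Section \ref{sec:grad}, and Theorem \ref{thm:stab} in Section \ref{sec:stab}.

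\subsection*{Setting and notation}
We work in the framework of \cite{CCGT}. Let $M$ be a smooth, connected, complete Riemannian manifold without boundary, with distance $\sfd$ and reference measure $\frm=e^{-U}\mathrm{vol}$, where $U\in C^2(M)$. We assume that, for some $\kappa\in\R$,
\begin{equation}\label{CD}\tag{CD}
\CD(\kappa,N)\text{ holds with }N<\infty,\qquad\text{or}\qquad \CD(\kappa,\infty)\text{ holds and }\frm(M)=1 .
\end{equation}
In both cases $\mathrm{Ric}+\mathrm{Hess}\,U\ge\kappa$. Let $P_T$ be the Markov semigroup generated by $\Delta-\nabla U\cdot\nabla$, and let $\hp_T$ be its kernel with respect to $\frm$, which is positive, continuous and symmetric. Set
\[
\rmR_{0,T}\coloneqq\hp_T\,\frm\otimes\frm,\qquad c_T\coloneqq-T\log\hp_T,\qquad c\coloneqq\tfrac14\sfd^2,\qquad E_{2\kappa}(T)\coloneqq\int_0^Te^{2\kappa s}\,\De s .
\]
Writing $\cH$ for the relative entropy and $\cP_2(M)$ for the probability measures with finite second moment, we assume that the marginals $\mu=\rho\,\frm$ and $\nu=\sigma\frm$ satisfy
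\begin{equation}\label{H1}\tag{H1}
\mu,\nu\in\cP_2(M),\qquad\cH(\mu|\frm)<\infty,\qquad\cH(\nu|\frm)<\infty .
\end{equation}
The Schr\"odinger cost is the following infimum over couplings of $\mu$ and $\nu$:
\begin{equation}\label{SP}\tag{SP}
\cC_T(\mu,\nu)\coloneqq\inf_{\pi\in\Pi(\mu,\nu)}\cH(\pi|\rmR_{0,T}).
\end{equation}
As recalled in Section \ref{sec:prelim}, it has a unique minimizer, of the form
\begin{equation}\label{eq:fg}
\pi^T(\De x\,\De y)=f(x)g(y)\,\rmR_{0,T}(\De x\,\De y),\qquad\text{so that}\qquad \rho=f\,P_Tg,\quad\sigma=g\,P_Tf .
\end{equation}
Here $f,g\ge0$ depend on $T$. The \emph{Schr\"odinger potentials} are $\varphi^T\coloneqq\log f$ and $\psi^T\coloneqq\log g$. We mostly work with the \emph{entropic potential} $\Phi_T\coloneqq-T\log P_Tg$, which by \eqref{eq:fg} satisfies
\begin{equation}\label{eq:rel}
T\varphi^T=\Phi_T+T\log\rho\qquad\mu\text{-a.e.}
\end{equation}

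\subsection{Convergence of the gradients of the Schr\"odinger potentials}
Let $(\varphi^0,\psi^0)$ be Kantorovich potentials, that is, $\varphi^0\in L^1(\mu)$, $\psi^0\in L^1(\nu)$ and
\begin{equation}\label{eq:dual}
\varphi^0(x)+\psi^0(y)\le c(x,y)\quad\text{for all }x,y,\qquad\int\varphi^0\,\De\mu+\int\psi^0\,\De\nu=\tfrac14\cW_2^2(\mu,\nu).
\end{equation}
Such a pair exists with $\varphi^0$ $c$-concave \cite[Theorem 5.10]{Villani}. Then $\varphi^0$ is differentiable $\mu$-a.e., and the \emph{Brenier map}, the unique optimal map from $\mu$ to $\nu$, is $\tau(x)=\exp_x(-2\nabla\varphi^0(x))$ \cite{McCann,FG}. Its counterpart $\tau_T(x)\coloneqq\exp_x(-2T\nabla\varphi^T(x))$ is the \emph{Schr\"odinger map}.

The Fisher information is $\cI(\mu)\coloneqq\int|\nabla\log\rho|^2\,\De\mu$ if $\sqrt\rho\in W^{1,2}(\frm)$, and $+\infty$ otherwise. We also need a positivity condition:
\begin{equation}\label{P}\tag{P}
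\rho\text{ is locally bounded away from zero on an open set }\Omega\text{ with }\mu(\Omega)=1 .
\end{equation}
The assumption made in \cite{CCGT} is \eqref{P} with $\Omega=\mathrm{int}(\supp\mu)$.

\begin{theorem}\label{thm:gradient}
Assume \eqref{CD}, \eqref{H1} and \eqref{P}. Then $\Phi_T\in W^{1,2}_{loc}(\Omega)$, and $\nabla\Phi_T\to\nabla\varphi^0$ strongly in $L^2(\mu)$ as $T\downarrow0$. If in addition $\cI(\mu)<\infty$, then
\[
T\nabla\varphi^T\to\nabla\varphi^0\quad\text{strongly in }L^2(\mu),\qquad\text{and}\qquad\int\sfd^2(\tau_T,\tau)\,\De\mu\to0 .
\]
The same holds for $\psi^T$ and $\psi^0$ when the roles of $\mu$ and $\nu$ are exchanged.
\end{theorem}

\subsubsection*{Literature review}
To our knowledge, the only earlier proof in this generality is that of \cite{CCGT}, where $\cI(\mu)<\infty$ is needed for the convergence of $\nabla\Phi_T$ as well. Euclidean results under stronger hypotheses are found in \cite{PNW,CPT}, and Mulcahy and Pal \cite{MP} recently identified the next-order term for a class of smooth log-concave marginals. For bounded densities with bounded supports, Gigli and Tamanini \cite{GT} had obtained convergence of the potentials at intermediate times.

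From \cite{CCGT} we keep the plan of combining a sharp bound on the norms with weak convergence. Both halves are carried out differently.

The bound is the \emph{corrector estimate}, which goes back to Conforti \cite{Conforti}. In \cite{CCGT} it is obtained from a differential inequality along entropic interpolations and a dynamical formula for the cost. It is then extended to general marginals by successive approximations, one of which relaxes a marginal constraint to finitely many moment constraints. Clerc, Conforti and Gentil \cite{CCG} observed that, for smooth positive data on a compact manifold, the estimate is an integrated form of the reverse local logarithmic Sobolev inequality. We use their observation pointwise. The one truncation $g\wedge n$ then covers all marginals, because it lowers the relevant entropy. This last fact is an instance of a classical comparison in the Lorenz order \cite{Fellman}.

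The weak limit is identified in \cite{CCGT} through the $L^1$-compactness theorem for entropic potentials of Nutz and Wiesel \cite{NW}, followed by a truncation of $\rho$ and a weighted integration by parts. All of this is replaced by the second step of our proof, which is the main new point. That step combines McCann's tangency argument \cite{McCann} with a comparison of densities in the spirit of the cyclical invariance of Bernton, Ghosal and Nutz \cite{BGN}. A related concentration statement, for $g=e^{\theta/T}$ with $\theta$ a fixed Lipschitz function, appears in the work of Han and Zhu \cite[Lemma 3.1]{HZ}. Of the convergence of the costs we need only the upper bound, which we prove by the block approximation of \cite{CDPS}.

\subsection{Quantitative stability}
Let $\Hs(\mu,\bar\mu)\coloneqq\cH(\mu|\bar\mu)+\cH(\bar\mu|\mu)$ and
\[
\norm{\mu-\bar\mu}_{\dot H^{-1}(\mu)}\coloneqq\sup\Big\{\Big|\int h\,\De(\mu-\bar\mu)\Big|\;:\;h\in W^{1,2}_{loc}(M)\text{ bounded},\ \int|\nabla h|^2\,\De\mu\le1\Big\}.
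\]
Consider two pairs of marginals $(\mu,\nu)$ and $(\bar\mu,\bar\nu)$, with optimal plans $\pi^T$ and $\bar\pi^T$. Put
\[
D_\mu\coloneqq\norm{\mu-\bar\mu}_{\dot H^{-1}(\mu)},\qquad G_\mu\coloneqq\Big(\frac{\cC_T(\mu,\nu)-\cH(\mu|\frm)}{E_{2\kappa}(T)}\Big)^{1/2}.
\]
Define $D_\frp,G_\frp$ for $\frp=\nu,\bar\mu,\bar\nu$ symmetrically, using $\cC_T(\bar\mu,\bar\nu)$ for the last two.

\begin{theorem}\label{thm:stab}
Assume \eqref{CD}, and let both pairs satisfy \eqref{H1}. With sums over $\frp=\mu,\nu,\bar\mu,\bar\nu$, each of the following bounds holds whenever the quantities on its right-hand side are finite:
\begin{align}
\Hs(\pi^T,\bar\pi^T)&\le\Hs(\mu,\bar\mu)+\Hs(\nu,\bar\nu)+\sum_\frp G_\frp D_\frp,\label{eq:stab1}\\
\Hs(\pi^T,\bar\pi^T)&\le\sum_\frp\big(\sqrt{\cI(\frp)}+G_\frp\big)D_\frp .\label{eq:stab2}
\end{align}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.2]{CCGT} without its hypothesis (H2) on the densities and its exponential integrability hypothesis (I) on $\frm$. In the arXiv version of that statement, the terms $\sqrt{\cI(\frp)}$ are also divided by $\sqrt{E_{2\kappa}(T)}$, although the proof given there yields \eqref{eq:stab2}. The printed form follows from \eqref{eq:stab2} when $E_{2\kappa}(T)\le1$, but it fails in general. Indeed, for smooth positive densities on the round two-sphere its right-hand side vanishes as $T\to\infty$, while the left-hand side is at least $\Hs(\mu,\bar\mu)$.
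\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Setting}
Fix $o\in M$. We use three classical facts about the heat semigroup.

\smallskip
\noindent\emph{Varadhan's formula} \cite[Theorem 1.1]{Norris}. As $T\downarrow0$,
\begin{equation}\label{eq:varadhan}
c_T\to c\qquad\text{locally uniformly on }M\times M .
\end{equation}

\noindent\emph{Gaussian lower bounds.} If $N<\infty$, then $\hp_T(x,y)\ge e^{-\sfd^2(x,y)/(3T)-CT}/\big(C\frm(B_{\sqrt T}(x))\big)$ by \cite[Theorem 1.2]{JLZ}, and $\frm(B_r(o))\le Ce^{Cr}$ by the Bishop--Gromov inequality. If $N=\infty$ and $\frm(M)=1$, then $\hp_T(x,y)\ge e^{-\sfd^2(x,y)/(4E_{2\kappa}(T/2))}$ by \cite[Corollary 1.3]{Wang}. In both cases, for each $T_0>0$ there is $C$ such that
\begin{equation}\label{eq:growth}
c_T(x,y)\le C\big(1+\sfd^2(x,o)+\sfd^2(y,o)\big)\qquad\text{for }T\le T_0 .
\end{equation}
Also $\int e^{-\sfd^2(\cdot,o)}\,\De\frm<\infty$. Hence, for measures with finite second moment, the entropies relative to $\frm$ and $\rmR_{0,T}$ are well defined in $(-\infty,+\infty]$, and finite entropy means that the log-density is integrable.

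\smallskip
\noindent\emph{The reverse local logarithmic Sobolev inequality} \cite[Theorem 5.5.2]{BGL}. For bounded Borel $h\ge0$, not a.e.\ zero, the function $P_Th$ is positive and $C^1$, and at every point
\begin{equation}\label{eq:rlsi}
E_{2\kappa}(T)\,\frac{|\nabla P_Th|^2}{P_Th}\le P_T(h\log h)-P_Th\log P_Th .
\end{equation}
We recall the short proof. By approximation, take $h$ smooth, positive and constant outside a compact set. The right-hand side is the increment over $[0,T]$ of $\Lambda(s)\coloneqq P_s(P_{T-s}h\log P_{T-s}h)$. By the Cauchy--Schwarz inequality and the Bakry--\'Emery bound $|\nabla P_s\,\cdot\,|\le e^{-\kappa s}P_s|\nabla\cdot|$,
\[
\Lambda'(s)=P_s\Big(\frac{|\nabla P_{T-s}h|^2}{P_{T-s}h}\Big)\ge\frac{(P_s|\nabla P_{T-s}h|)^2}{P_Th}\ge e^{2\kappa s}\,\frac{|\nabla P_Th|^2}{P_Th}.
\]

We turn to \eqref{SP}. If $\gamma\in\Pi(\mu,\nu)$ has bounded density with respect to $\mu\otimes\nu$, then
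\begin{equation}\label{eq:split}
T\,\cH(\gamma|\rmR_{0,T})=\int c_T\,\De\gamma+T\big[\cH(\gamma|\mu\otimes\nu)+\cH(\mu|\frm)+\cH(\nu|\frm)\big],
\end{equation}
which is finite by \eqref{eq:growth} and \eqref{H1}. In particular $\cH(\mu\otimes\nu|\rmR_{0,T})<\infty$. Under this condition, the standard existence theorem \cite[Proposition 2.1(i)]{GT}, applied with the weight $\sfd^2(\cdot,o)$, says that \eqref{SP} has a unique minimizer and that it has the form \eqref{eq:fg}. The Borel functions $f,g\colon M\to[0,\infty)$ are a.e.\ unique up to $(f,g)\mapsto(\lambda f,g/\lambda)$.

The function $P_Tg$ is positive everywhere and, by \eqref{eq:fg}, finite $\mu$-a.e. Wherever it is finite, define the probability measure
\begin{equation}\label{eq:cond}
\pi^T_x(\De y)\coloneqq\frac{g(y)\hp_T(x,y)}{P_Tg(x)}\,\frm(\De y)=\exp\Big(\frac{\Phi_T(x)-c_T(x,y)}{T}\Big)\,g(y)\,\frm(\De y).
\end{equation}
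Then $\pi^T(\De x\,\De y)=\mu(\De x)\,\pi^T_x(\De y)$, and the chain rule for the entropy gives
\begin{equation}\label{eq:chain}
\int\cH\big(\pi^T_x\,\big|\,\hp_T(x,\cdot)\frm\big)\,\De\mu(x)=\cC_T(\mu,\nu)-\cH(\mu|\frm).
\end{equation}

\subsection{Corrector estimates}
Condition \eqref{P} is used through the following form of Rellich's theorem. Note that $\mu$ and $\mathrm{vol}$ have the same null sets in $\Omega$.

\begin{lemma}\label{lem:rellich}
Assume \eqref{P}, and let $v_k\in W^{1,2}_{loc}(\Omega)$ have gradients bounded in $L^2(\mu)$. Then, along a subsequence, $\nabla v_k$ converges weakly in $L^2(\mu)$ to some $\zeta$, and $\Omega$ is covered by countably many coordinate balls $B$ with the following property: there are constants $\alpha_k$ and $v\in W^{1,2}(B)$, depending on $B$, such that $v_k-\alpha_k\to v$ a.e.\ in $B$ and $\nabla v=\zeta$.
\end{lemma}

\begin{proof}
Extract a weakly convergent subsequence of the gradients, and cover $\Omega$ by countably many coordinate balls $B\Subset\Omega$. On each of them $\mu$ dominates a positive multiple of $\mathrm{vol}$, so $\nabla v_k\rightharpoonup\zeta$ in $L^2(B,\mathrm{vol})$. Let $\alpha_k$ be the mean of $v_k$ on $B$. By Poincar\'e's inequality $v_k-\alpha_k$ is bounded in $W^{1,2}(B)$. Rellich's theorem and a diagonal extraction give the claim.
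\end{proof}

\begin{prop}\label{prop:corr}
Assume \eqref{CD} and \eqref{H1}. The $C^1$ functions $u_n\coloneqq\log P_T(g\wedge n)$ increase to $u\coloneqq\log P_Tg$ and satisfy
\begin{equation}\label{eq:corr}
E_{2\kappa}(T)\int|\nabla u_n|^2\,\De\mu\le\cC_T(\mu,\nu)-\cH(\mu|\frm).
\end{equation}
If \eqref{P} holds, then $u\in W^{1,2}_{loc}(\Omega)$ and $u$ satisfies \eqref{eq:corr} too.
\end{prop}

\begin{proof}
Fix $x$ with $P_Tg(x)<\infty$. Let $\frp\coloneqq\hp_T(x,\cdot)\frm$ and
\[
a\coloneqq\frac{g}{P_Tg(x)},\qquad a_n\coloneqq\frac{g\wedge n}{P_T(g\wedge n)(x)},\qquad\lambda\coloneqq\frac{n}{P_T(g\wedge n)(x)} .
\]
We have $a_n=\lambda$ on $\{g\ge n\}$, and $a\le a_n\le\lambda$ on $\{g<n\}$. Hence $(a-a_n)\log(a_n/\lambda)\ge0$ on $\{g>0\}$, and there, by convexity,
\[
a\log\frac a\lambda-a_n\log\frac{a_n}\lambda\ge\Big(1+\log\frac{a_n}\lambda\Big)(a-a_n)\ge a-a_n .
\]
Both $a$ and $a_n$ are probability densities with respect to $\frp$ and vanish on $\{g=0\}$. Integrating, we find $\int a_n\log a_n\,\De\frp\le\int a\log a\,\De\frp$. So \eqref{eq:rlsi} with $h=g\wedge n$ gives
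\[
E_{2\kappa}(T)\,|\nabla u_n|^2(x)\le\int a_n\log a_n\,\De\frp\le\cH(\pi^T_x|\frp),
\]
and \eqref{eq:corr} follows from \eqref{eq:chain}.

Under \eqref{P}, apply Lemma \ref{lem:rellich} to $(u_n)$. Since $u_n\to u$ and $u$ is finite a.e.\ in $\Omega$, the difference $u-v$ is a.e.\ constant on each ball $B$. Thus $u\in W^{1,2}_{loc}(\Omega)$ with $\nabla u=\zeta$, and \eqref{eq:corr} passes to the weak limit.
\end{proof}

\section{Proof of the convergence of the gradients}\label{sec:grad}

Write $\cW_2\coloneqq\cW_2(\mu,\nu)$. We need two elementary lemmas.

\begin{lemma}\label{lem:cost}
Under \eqref{CD} and \eqref{H1}, $\limsup_{T\downarrow0}T\,\cC_T(\mu,\nu)\le\frac14\cW_2^2$.
\end{lemma}

\begin{proof}
Given $\delta>0$, partition $M$ into finitely many Borel cells $A_0,\dots,A_m$ such that $\int_{A_0}\sfd^2(\cdot,o)\,\De\nu\le\delta^2$ and the other cells have diameter at most $\delta$. Let $(X,Y)$ be an optimal coupling. Given $(X,Y)$, draw $Y'$ from $\nu$ conditioned on the cell that contains $Y$. The law $\gamma$ of $(X,Y')$ belongs to $\Pi(\mu,\nu)$, and its density with respect to $\mu\otimes\nu$ is at most $\max\{1/\nu(A_i):\nu(A_i)>0\}$. Moreover $\mathbb E\,\sfd^2(Y,Y')\le\delta^2+4\delta^2$. Apply \eqref{eq:split}, and then Fatou's lemma with \eqref{eq:varadhan} and the domination \eqref{eq:growth}:
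\[
\limsup_{T\downarrow0}T\,\cC_T(\mu,\nu)\le\limsup_{T\downarrow0}\int c_T\,\De\gamma\le\int c\,\De\gamma\le\tfrac14\big(\cW_2+\sqrt5\,\delta\big)^2 .
\]
Now let $\delta\downarrow0$.
\end{proof}

Recall that a function is \emph{approximately differentiable} at $x$ if its first-order expansion at $x$ holds along a set of density one at $x$. A Sobolev function has this property at a.e.\ point, and its approximate gradient is its weak gradient \cite[Section 6.1]{EG}.

\begin{lemma}\label{lem:touch}
Let $y=\exp_x\xi$ with $|\xi|=\sfd(x,y)$. If $\Phi$ is approximately differentiable at $x$ and
\[
\Phi(z)-\Phi(x)\le c(z,y)-c(x,y)\qquad\text{for a.e.\ }z\text{ near }x,
\]
then $\xi=-2\nabla\Phi(x)$.
\end{lemma}

\begin{proof}
The first variation formula along the minimizing geodesic $t\mapsto\exp_x(t\xi)$ gives $c(\exp_xw,y)-c(x,y)\le-\frac12\langle\xi,w\rangle+o(|w|)$; see \cite[Proposition 6]{McCann}. Hence $\langle\nabla\Phi(x)+\frac12\xi,w\rangle\le o(|w|)$ as $w\to0$ in a set of density one at the origin. Such a set meets every open cone arbitrarily close to the origin, so $\nabla\Phi(x)+\frac12\xi=0$.
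\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gradient}]\leavevmode

\smallskip
\noindent\textbf{1st step: a weak limit.}
By Proposition \ref{prop:corr}, $\Phi_T=-Tu$ belongs to $W^{1,2}_{loc}(\Omega)$. Since $E_{2\kappa}(T)/T\to1$, Lemma \ref{lem:cost} gives
\begin{equation}\label{eq:limsup}
\limsup_{T\downarrow0}\norm{\nabla\Phi_T}^2_{L^2(\mu)}\le\limsup_{T\downarrow0}\frac{T}{E_{2\kappa}(T)}\big[T\,\cC_T(\mu,\nu)-T\,\cH(\mu|\frm)\big]\le\tfrac14\cW_2^2 .
\end{equation}
Take any sequence $T_k\downarrow0$, and abbreviate $\Phi_k=\Phi_{T_k}$, $c_k=c_{T_k}$, $\pi^k_x=\pi^{T_k}_x$. Pass to a subsequence given by Lemma \ref{lem:rellich}, so that $\nabla\Phi_k\rightharpoonup\zeta$ in $L^2(\mu)$, and set
\[
S(x)\coloneqq\exp_x(-2\zeta(x)).
\]

\smallskip
\noindent\textbf{2nd step: $S$ transports $\mu$ to $\nu$.}
Let $B$ be one of the balls in Lemma \ref{lem:rellich}. There are a function $\Phi$, constants $\alpha_k$ and a set $B'\subset B$ of full measure such that, at every point of $B'$, all the $\Phi_k$ are finite, $\Phi_k-\alpha_k\to\Phi$, and $\Phi$ is approximately differentiable with gradient $\zeta$.

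Fix $x\in B'$ and $y_0\ne S(x)$. Since $M$ is complete, a minimizing geodesic joins $x$ to $y_0$, and its initial velocity is not $-2\zeta(x)$. By Lemma \ref{lem:touch} there is therefore $z\in B'$ such that the continuous function
\[
F(y)\coloneqq\Phi(z)-\Phi(x)-c(z,y)+c(x,y)
\]
is positive at $y_0$. On the other hand, by \eqref{eq:cond},
\[
\pi^k_z=e^{F_k/T_k}\,\pi^k_x,\qquad\text{where}\quad F_k(y)\coloneqq\Phi_k(z)-\Phi_k(x)-c_k(z,y)+c_k(x,y),
\]
and $F_k\to F$ locally uniformly by \eqref{eq:varadhan}. So there are $\delta>0$ and a neighborhood $V$ of $y_0$ on which $F_k\ge\delta$ for all large $k$. As $\pi^k_z$ is a probability measure,
\[
\pi^k_x(V)\le e^{-\delta/T_k}\,\pi^k_z(V)\le e^{-\delta/T_k}\longrightarrow0 .
\]
A compact set $K$ that does not contain $S(x)$ is covered by finitely many such neighborhoods, so $\pi^k_x(K)\to0$. The sets $B'$ cover $\mu$-almost all of $M$. Hence, for every compact $K$, Fatou's lemma gives
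\[
\nu(K)=\limsup_{k\to\infty}\int\pi^k_x(K)\,\De\mu(x)\le\int\limsup_{k\to\infty}\pi^k_x(K)\,\De\mu(x)\le\mu\big(S^{-1}(K)\big).
\]
By inner regularity $\nu\le S_\#\mu$. Both are probability measures, so $S_\#\mu=\nu$.

\smallskip
\noindent\textbf{3rd step: optimality and strong convergence.}
By the previous step, the inequality $\sfd(x,S(x))\le2|\zeta(x)|$, weak lower semicontinuity and \eqref{eq:limsup},
\[
\cW_2^2\le\int\sfd^2(x,S(x))\,\De\mu\le4\norm{\zeta}^2_{L^2(\mu)}\le4\liminf_k\norm{\nabla\Phi_k}^2_{L^2(\mu)}\le4\limsup_k\norm{\nabla\Phi_k}^2_{L^2(\mu)}\le\cW_2^2 .
\]
So equality holds throughout. The norms converge, whence $\nabla\Phi_k\to\zeta$ strongly in $L^2(\mu)$. Moreover $S$ is optimal, and $\sfd(x,S(x))=2|\zeta(x)|$ for $\mu$-a.e.\ $x$.

\smallskip
\noindent\textbf{4th step: conclusion.}
Since $S$ is optimal, \eqref{eq:dual} forces $\varphi^0(x)+\psi^0(S(x))=c(x,S(x))$ for $\mu$-a.e.\ $x$. For such $x$,
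\[
\varphi^0(z)-\varphi^0(x)\le c(z,S(x))-c(x,S(x))\qquad\text{for all }z .
\]
Lemma \ref{lem:touch} with $\xi=-2\zeta(x)$ gives $\zeta=\nabla\varphi^0$ $\mu$-a.e. The sequence $T_k$ was arbitrary, so $\nabla\Phi_T\to\nabla\varphi^0$ in $L^2(\mu)$ as $T\downarrow0$.

If $\cI(\mu)<\infty$, then $\log\rho\in W^{1,2}_{loc}(\Omega)$ by \eqref{P}, and by \eqref{eq:rel}
\[
\norm{T\nabla\varphi^T-\nabla\Phi_T}_{L^2(\mu)}=T\sqrt{\cI(\mu)}\longrightarrow0 .
\]
Thus $T\nabla\varphi^T\to\nabla\varphi^0$ in $L^2(\mu)$. By continuity of the exponential map, $\sfd(\tau_T,\tau)\to0$ in $\mu$-measure. This distance is at most $2|T\nabla\varphi^T|+2|\nabla\varphi^0|$, which converges in $L^2(\mu)$, so $\sfd(\tau_T,\tau)\to0$ in $L^2(\mu)$ by Vitali's theorem. The statement for $\psi^T$ follows from the symmetry of $\hp_T$.
\end{proof}

\begin{remark}
Finite Fisher information entered only in the last paragraph, and only through the fact that $\log\rho$ has a weak gradient on $\Omega$ that belongs to $L^2(\mu)$. The density may therefore jump across $\partial\Omega$.
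\end{remark}

\section{Proof of the quantitative stability estimates}\label{sec:stab}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We first enlarge the class of test functions. Suppose that $h\in L^1(\mu)$ and that its truncations $h^k\coloneqq(-k)\vee h\wedge k$ belong to $W^{1,2}_{loc}(M)$, with $\norm{\nabla h^k}_{L^2(\mu)}\le G$. Then
\begin{equation}\label{eq:test}
h\in L^1(\bar\mu)\qquad\text{and}\qquad\Big|\int h\,\De(\mu-\bar\mu)\Big|\le G\,D_\mu .
\end{equation}
The first claim follows by testing with $|h^k|$ and using monotone convergence. The second then follows by testing with $h^k$ and using dominated convergence.

Let $u\coloneqq\log P_Tg$ and $w\coloneqq\log P_Tf$, and define $\bar u,\bar w$ likewise for $(\bar\mu,\bar\nu)$. By \eqref{eq:growth},
\[
u\ge u_n\ge u_1\ge-C'\big(1+\sfd^2(\cdot,o)\big)
\]
for some constant $C'$, and $w$ has a lower bound of the same form. By \eqref{eq:fg},
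\begin{equation}\label{eq:logdens}
\log\frac{\De\pi^T}{\De\rmR_{0,T}}(x,y)=\log\rho(x)+\log\sigma(y)-u(x)-w(y)\qquad\mu\otimes\nu\text{-a.e.}
\end{equation}
The left-hand side and the first two terms on the right are $\pi^T$-integrable. Together with the lower bounds, this gives $u\in L^1(\mu)$ and $w\in L^1(\nu)$. By \eqref{eq:corr} we may apply \eqref{eq:test} to $u_n$ with $G=G_\mu$. Monotone convergence then shows that \eqref{eq:test} holds for $u$ with $G=G_\mu$. The same argument applies to $w,\bar u,\bar w$.

Suppose that $\Hs(\mu,\bar\mu)$ and $\Hs(\nu,\bar\nu)$ are finite. Then $\pi^T$ and $\bar\pi^T$ are both equivalent to $\mu\otimes\nu$. Subtract from \eqref{eq:logdens} its analogue for $\bar\pi^T$, and integrate against $\pi^T-\bar\pi^T$. Every term is integrable, and we obtain
\[
\Hs(\pi^T,\bar\pi^T)=\Hs(\mu,\bar\mu)+\Hs(\nu,\bar\nu)+\int(\bar u-u)\,\De(\mu-\bar\mu)+\int(\bar w-w)\,\De(\nu-\bar\nu).
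\]
The four bounds just proved give \eqref{eq:stab1}.

Finally, suppose that the Fisher informations are finite. The truncations of $\log\rho$ are Lipschitz functions of $\sqrt\rho$, so \eqref{eq:test} applies to $h=\log\rho$ with $G=\sqrt{\cI(\mu)}$. The same goes for $\bar\rho\coloneqq\De\bar\mu/\De\frm$. Therefore
\[
\Hs(\mu,\bar\mu)=\int(\log\rho-\log\bar\rho)\,\De(\mu-\bar\mu)\le\sqrt{\cI(\mu)}\,D_\mu+\sqrt{\cI(\bar\mu)}\,D_{\bar\mu},
\]
and similarly for $\nu,\bar\nu$. Inserting these bounds in \eqref{eq:stab1} gives \eqref{eq:stab2}.
\end{proof}

\end{document}
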